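\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\bS}{\mathbb S}
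\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Diag}{Diag}\DeclareMathOperator{\diag}{diag}

\title{Error Bounds and Linear Rate Convergence of the Alternating Direction Method of Multipliers for Arbitrary Constraints and Almost Every Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear convergence theory of the alternating direction method of multipliers (ADMM) rests on an error bound for the Karush--Kuhn--Tucker (KKT) system. This bound is automatic for polyhedral problems and can fail for semi-definite ones. We prove that for every fixed system of constraints, however degenerate, it holds at all KKT points for almost every linear cost. The theorem covers convex and non-convex composite problems and uses no constraint qualification. The multipliers need not be unique or strictly complementary. Apart from smoothness of the data, we require only that the subdifferential of the convex outer function be calm. This condition is also necessary, and it holds for the semi-definite cone, the second order cone and the nuclear norm. Consequently, for each family of convex composite quadratic semi-definite programs with fixed constraints and quadratic term, the semi-proximal ADMM converges globally at a linear rate for all costs outside an algebraic hypersurface, whenever a KKT point exists. The same is true for the max-cut relaxation of any graph with generic edge weights. For non-convex problems and almost every cost, we show that the augmented Lagrangian grows quadratically at each local minimizer for each of its multipliers.
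\end{abstract}

\noindent{\bf Key words}: ADMM, error bound, calmness, degeneracy, generic cost, semi-definite optimization.

\section{Introduction}

This paper is concerned with the speed of the alternating direction method of multipliers (ADMM) on the problem
\begin{equation}\label{prob}
\min\ \{\vartheta(y)+g(y)+\varphi(z)+h(z)-\ip{v}{(y,z)}:\ \cA^*y+\cB^*z=c\}.
\end{equation}
Here $\cX,\cY,\cZ$ are Euclidean spaces, $\cA:\cX\to\cY$ and $\cB:\cX\to\cZ$ are linear, $\vartheta$ and $\varphi$ are proper closed convex functions, and $g$ and $h$ are convex functions with locally Lipschitz gradients. We call $v=(v_y,v_z)$ the \emph{cost}. It is written separately because it will vary while the other data stay fixed. Put $\vartheta_g:=\vartheta+g$ and $\varphi_h:=\varphi+h$, and for $\sigma>0$ let
\[
\cL_\sigma(y,z;x):=\vartheta_g(y)+\varphi_h(z)-\ip{v}{(y,z)}+\ip{x}{\cA^*y+\cB^*z-c}+\tfrac\sigma2\|\cA^*y+\cB^*z-c\|^2 .
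\]
The ADMM is due to Glowinski and Marroco \cite{GlM} and Gabay and Mercier \cite{GM}. We use the semi-proximal form of Fazel et al.\ \cite{FPST}, which reduces to the original method for $\cS=0$ and $\cT=0$.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
{\bf sPADMM.} Choose $\tau>0$, self-adjoint positive semi-definite operators $\cS$ and $\cT$, and $(y^0,z^0,x^0)\in{\rm dom}\,\vartheta\times{\rm dom}\,\varphi\times\cX$. For $k=0,1,\dots$, compute
\begin{align*}
y^{k+1}&\in\arg\min_y\ \cL_\sigma(y,z^k;x^k)+\tfrac12\|y-y^k\|_\cS^2,\\
z^{k+1}&\in\arg\min_z\ \cL_\sigma(y^{k+1},z;x^k)+\tfrac12\|z-z^k\|_\cT^2,\\
x^{k+1}&=x^k+\tau\sigma(\cA^*y^{k+1}+\cB^*z^{k+1}-c).
\end{align*}
\end{minipage}}
\medskip

Han, Sun and Zhang \cite{HSZ} proved that the sPADMM with $\tau\in(0,(1+\sqrt5)/2)$ converges linearly if the Karush--Kuhn--Tucker (KKT) system satisfies an error bound. For piecewise linear-quadratic problems this bound follows from a theorem of Robinson \cite{Rob}. For quadratic semi-definite programming (SDP) they derived it from isolated calmness, which forces the KKT point to be unique. The main problem that they left open was to obtain error bounds under weaker conditions for non-polyhedral cone constraints, in both the convex and the non-convex case. The work most relevant to this problem falls into three groups.

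\begin{description}
\item[(i)] \emph{Conditions at a given KKT point.} Ding, Sun and Zhang \cite{DSZ} characterized robust isolated calmness for $C^2$-cone reducible constraints. For non-unique multipliers, the error bound is tied to the non-criticality of the multiplier \cite{IS,MS}, and it can fail even for convex problems with quadratic growth \cite{CST}. Kang, Jiang and Yang \cite{KJY} proved that the ADMM converges linearly on a linear SDP if its limit is strictly complementary. Jiang \cite{Jiang} and Ding, Lu and Yang \cite{DLY} extended this to other methods and other cones. Kang \cite{Kang} obtained an error bound around the whole solution set for exact Boolean moment relaxations.

\item[(ii)] \emph{Generic objectives and generic constraints.} If the constraints are perturbed together with the objective, then uniqueness and strict complementarity hold generically for nonlinear programs \cite{SR} and linear SDPs \cite{AHO}, and there is a parallel theory for semi-algebraic composite problems \cite{DIL}. For convex problems, Mignot's differentiability theorem \cite{Mig} gives isolated calmness for almost every pair $(v,c)$. A family of problems with fixed constraints is a null set in these parameter spaces, so these results say nothing about it.

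\item[(iii)] \emph{Generic costs over a fixed feasible set.} Almost every linear perturbation of a convex or semi-algebraic function has nondegenerate minimizers with quadratic growth \cite{BDL,DL,DIL}. These are properties of the feasible set and the objective, not of the constraints that describe them. They do not imply the KKT error bound; see Example \ref{ex:null}.
\end{description}

In many applications the constraints are dictated by the model and only the objective comes from data. Degeneracy then persists on open sets of costs (Example \ref{ex:dnn}). There is a continuum of multipliers, some of them are not strictly complementary, and the algorithm decides which one it approaches. Linear convergence has been observed when nondegeneracy and strict complementarity both fail at the limit, and its explanation is posed as an open question in \cite{KJY}. We show that linear convergence is the rule in every such family. Our contributions are as follows.

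\begin{description}
\item[(1)] For a composite problem $\min f(w)-\ip vw+\psi(G(w))$, convex or not, and for almost every $v$, the KKT error bound holds at every KKT point at which $\partial\psi$ is calm (Theorem \ref{thm:main}). No constraint qualification is used, and $G$ is not perturbed.
\item[(2)] The hypothesis is exact. A convex function $\psi$ gives the error bound for every $G$ and almost every cost if and only if $\partial\psi$ is calm (Corollary \ref{cor:iff}).
\item[(3)] The sPADMM converges globally at a linear rate for every $c$ and almost every $v$ when $\partial\vartheta$ and $\partial\varphi$ are calm. Under the dual hypothesis it does so for every $v$ and almost every $c$ (Theorem \ref{thm:rate}). This covers convex composite quadratic SDP with arbitrary constraints, and the max-cut relaxation of an arbitrary graph (Section \ref{sec:sdp}).
\item[(4)] For non-convex problems and almost every cost, the augmented Lagrangian grows quadratically at every local minimizer for each of its multipliers, and the augmented Lagrangian method converges locally at a linear rate (Theorem \ref{thm:alm}).
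\end{description}

The proof has two steps. We first obtain the error bound for a proximally regularized problem, for almost every value of its parameter. This step combines a theorem of Larman \cite{Lar}, in the form given by Drusvyatskiy and Lewis \cite{DL}, with the relative interior argument familiar from \cite{ZS,DL18,CST}. We then remove the regularization. For this we compare an approximate KKT point with an exact KKT point for a \emph{different} cost, which is supplied by Lebesgue's density theorem. The use of density points resembles the usual proof of Stepanov's theorem. It is this second step that reaches the multipliers on the relative boundary of the multiplier set.

Section \ref{sec:pre} collects the definitions and tools. Section \ref{sec:main} proves the general theorem and applies it to the sPADMM. Section \ref{sec:nonconvex} treats local minimizers of non-convex problems, and Section \ref{sec:sdp} treats semi-definite programming. Section \ref{sec:end} concludes.

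\section{Preliminaries}\label{sec:pre}

All spaces are finite-dimensional and Euclidean. ``Null'' and ``almost every'' refer to Lebesgue measure. We write $\psi^*$ for the conjugate of $\psi$, and $\delta_\cK$ and $N_\cK$ for the indicator function and the normal cone of a convex set $\cK$.

\subsection{Optimality conditions}

Let $G:\cW\to\cV$ and consider
\begin{equation}\label{comp}
\min_{w\in\cW}\ F_v(w):=f(w)-\ip vw+\psi(G(w)).
\end{equation}
The choice $\psi=\delta_\cK$ gives the constraint $G(w)\in\cK$. With $\Phi=\nabla f$, the solutions of the perturbed KKT system form the set
\[
\Gamma(v,e):=\{(w,\lambda)\in\cW\times\cV:\ v=\Phi(w)+G'(w)^*\lambda,\ \ \lambda\in\partial\psi(G(w)+e)\}.
\]
The elements of $\Gamma(v,0)$ are the KKT points, and $\Lambda_v(\bar w):=\{\lambda:(\bar w,\lambda)\in\Gamma(v,0)\}$ is the multiplier set at $\bar w$. In Section \ref{sec:main} the mapping $\Phi$ need not be a gradient, so variational inequalities are included.

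\begin{assumption}\label{ass}
The function $\psi$ is proper, closed and convex, $\Phi:\cW\to\cW$ is locally Lipschitz, and $G$ is differentiable with a locally Lipschitz derivative.
\end{assumption}

\begin{definition}\label{def:eb}
The error bound holds at $(\bar w,\bar\lambda)\in\Gamma(v,0)$ if there are $\kappa\ge1$ and a neighborhood $O$ of $(\bar w,\bar\lambda)$ such that, for all $(v',e)$ and all $(w,\lambda)\in\Gamma(v',e)\cap O$,
\begin{equation}\label{eb}
\|w-\bar w\|+\dist(\lambda,\Lambda_v(\bar w))\le\kappa\,(\|v'-v\|+\|e\|).
\end{equation}
\end{definition}

Note that \eqref{eb} must hold for all perturbations $e$ of the constraints, although we shall only take $v$ to be generic.

For problem \eqref{prob} we write $u=(y,z,x)$ and use the residual
\[
R(u):=\begin{pmatrix}y-{\rm Pr}_\vartheta(y-\nabla g(y)-\cA x+v_y)\\ z-{\rm Pr}_\varphi(z-\nabla h(z)-\cB x+v_z)\\ c-\cA^*y-\cB^*z\end{pmatrix},
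\]
where ${\rm Pr}$ denotes the proximal mapping. The mapping $R$ is continuous, and $\Omega:=R^{-1}(0)$ is the set of KKT points.

\subsection{Calmness of subdifferentials}

\begin{definition}
The mapping $\partial\psi$ is calm at $\bar s$ for $\bar\lambda\in\partial\psi(\bar s)$ if there is $\kappa_0$ such that
\begin{equation}\label{calm}
\dist(\lambda,\partial\psi(\bar s))\le\kappa_0\|s-\bar s\|
\end{equation}
for all $(s,\lambda)$ near $(\bar s,\bar\lambda)$ with $\lambda\in\partial\psi(s)$. It is calm if this holds at each point of its graph.
\end{definition}

For bounded $\lambda$, the inequality \eqref{calm} is trivial when $s$ stays away from $\bar s$. Since the graph of $\partial\psi$ is closed, compactness shows that $\partial\psi$ is calm if and only if, for each $\bar s\in{\rm dom}\,\partial\psi$ and each bounded set $K$, \eqref{calm} holds with one constant for all $s$ and all $\lambda\in\partial\psi(s)\cap K$.

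A closed convex set $\cK$ is \emph{$C^2$-cone reducible} if near each $\bar s\in\cK$ it coincides with $\Xi^{-1}(\mathcal C)$, where $\mathcal C$ is a pointed closed convex cone, $\Xi$ is $C^2$, $\Xi(\bar s)=0$ and $\Xi'(\bar s)$ is onto. Polyhedra, second order cones and the cone $\bS^n_+$ of positive semi-definite matrices are of this type \cite{BS}. The next facts are essentially known \cite{Rob,CDZ,MS}; we include short proofs.

\begin{proposition}\label{prop:calm}
The subdifferential of a proper closed convex function $\psi$ is calm in each of the following cases:
\begin{description}
\item[(i)] $\psi$ is piecewise linear-quadratic, or $\partial\psi$ is single-valued and locally Lipschitz on an open domain;
\item[(ii)] $\psi(s_1,s_2)=\psi_1(s_1)+\psi_2(s_2)$, where $\partial\psi_1$ and $\partial\psi_2$ are calm;
\item[(iii)] $\psi=\delta_\cK$ with $\cK$ being $C^2$-cone reducible;
\item[(iv)] $\psi$ is a symmetric function $\phi$ of the eigenvalues, or an absolutely symmetric function $\phi$ of the singular values, where $\phi$ is proper, closed and convex and $\partial\phi$ is calm.
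\end{description}
\end{proposition}

\begin{proof}
The first case of (i) is Robinson's theorem \cite{Rob}. The second case and part (ii) are immediate. In (iii), for $s$ near $\bar s$ each $\lambda\in N_\cK(s)$ equals $\Xi'(s)^*\mu$ with $\mu$ in the polar of $\mathcal C$ and $\|\mu\|=O(\|\lambda\|)$. The vector $\Xi'(\bar s)^*\mu$ lies in $N_\cK(\bar s)$, which gives \eqref{calm}.

For (iv), let $\xi$ and $\bar\xi$ be the ordered eigenvalues of $X$ and $\bar X$, so that $\|\xi-\bar\xi\|\le\|X-\bar X\|$. By \cite{Lew}, $Y\in\partial\psi(X)$ if and only if $X=Q\Diag(\xi)Q^T$ and $Y=Q\Diag(\eta)Q^T$ for an orthogonal $Q$ and some $\eta\in\partial\phi(\xi)$. For bounded $Y$ there is $\bar\eta\in\partial\phi(\bar\xi)$ within $O(\|X-\bar X\|)$ of $\eta$. The map $Q\mapsto Q\Diag(\bar\xi)Q^T$ is a submersion from a compact group onto the orbit of $\bar X$, and $\|Q\Diag(\bar\xi)Q^T-\bar X\|\le2\|X-\bar X\|$. Hence it takes the value $\bar X$ at some $\bar Q$ within $O(\|X-\bar X\|)$ of $Q$. Then $\bar Q\Diag(\bar\eta)\bar Q^T\in\partial\psi(\bar X)$ is within $O(\|X-\bar X\|)$ of $Y$. For singular values, use pairs of orthogonal matrices.
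\end{proof}

Thus the nuclear norm, the spectral norm, the Ky Fan norms and $-\log\det$ all have calm subdifferentials, and so do their conjugates.

\subsection{Null sets}

\begin{lemma}[Larman \cite{Lar}; Drusvyatskiy and Lewis \cite{DL}]\label{lem:larman}
If $H$ is a proper closed convex function on $\cW$, then $\bigcup_w\big(\partial H(w)\setminus\ri\partial H(w)\big)$ is null.
\end{lemma}

Part (i) of the next lemma is Lebesgue's density theorem applied to the closure of $P$. Part (ii) follows from the Lipschitz extension theorem, Rademacher's theorem and the area formula; see \cite{EG}.

\begin{lemma}\label{lem:null}
Let $P$ be any subset of $\cW$.
\begin{description}
\item[(i)] For almost every $p\in P$, $\dist(q,P)=o(\|q-p\|)$ as $q\to p$.
\item[(ii)] A Lipschitz map $V:P\to\cW$ has a Lipschitz extension to $\cW$. The extension maps null sets to null sets. It also maps the set of points at which it has no invertible derivative to a null set.
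\end{description}
\end{lemma}

\section{A general theorem on error bounds}\label{sec:main}

Throughout this section Assumption \ref{ass} is in force. Fix closed balls $U\subset\cW$ and $K\subset\cV$ of positive radii. Let $m:=\max_{\lambda\in K}\|\lambda\|$, let $L$ be a Lipschitz constant of $\Phi$, $G$ and $G'$ on $U$, and put $\rho:=mL+1$. Define
\[
\cG:=\{(w,\lambda,e)\in U\times K\times\cV:\ \lambda\in\partial\psi(G(w)+e)\},\qquad \pi(w,\lambda):=G'(w)^*\lambda+\rho w .
\]

\begin{lemma}\label{lem:mono}
For any $(w_i,\lambda_i,e_i)\in\cG$, $i=1,2$,
\begin{gather}
0\le\ip{G'(w_1)^*\lambda_1-G'(w_2)^*\lambda_2}{w_1-w_2}+mL\|w_1-w_2\|^2+\ip{\lambda_1-\lambda_2}{e_1-e_2},\label{hypo}\\
\|w_1-w_2\|^2\le\|\pi(w_1,\lambda_1)-\pi(w_2,\lambda_2)\|\,\|w_1-w_2\|+\|\lambda_1-\lambda_2\|\,\|e_1-e_2\|.\label{strong}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity of $\partial\psi$ gives $0\le\ip{\lambda_1-\lambda_2}{G(w_1)-G(w_2)+e_1-e_2}$. Moreover,
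\[
\ip{\lambda_1}{G(w_1)-G(w_2)}\le\ip{G'(w_1)^*\lambda_1}{w_1-w_2}+\tfrac12mL\|w_1-w_2\|^2,
\]
and likewise with the indices exchanged. This proves \eqref{hypo}. Substituting $G'(w_i)^*\lambda_i=\pi(w_i,\lambda_i)-\rho w_i$ gives \eqref{strong}.
\end{proof}

Let $P$ be the set of all $p=\pi(\bar w,\bar\lambda)$ such that $(\bar w,\bar\lambda,0)\in\cG$, $\bar w\in{\rm int}\,U$, $\bar\lambda\in{\rm int}\,K$ and, for some $\kappa_0$,
\begin{equation}\label{calmK}
\dist(\lambda,\partial\psi(G(\bar w)))\le\kappa_0\|s-G(\bar w)\|,\qquad\forall\,s\in\cV,\ \lambda\in\partial\psi(s)\cap K.
\end{equation}
By \eqref{strong}, $\bar w$ is determined by $p$ and is a $1$-Lipschitz function of it. We write $\bar w=\omega(p)$ and set
\[
V(p):=p-\rho\,\omega(p)+\Phi(\omega(p)),\qquad M(p):=\{\mu:\ (\omega(p),\mu,0)\in\cG,\ \pi(\omega(p),\mu)=p\}.
\]
Then $V$ is Lipschitz on $P$, and $M(p)$ is a non-empty compact subset of $\Lambda_{V(p)}(\omega(p))$. For $j=1,2,\dots$, let $P_j$ be the set of all $p\in P$ such that
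\begin{equation}\label{proxeb}
\|w-\omega(p)\|+\dist(\lambda,M(p))\le j\,(\|\pi(w,\lambda)-p\|+\|e\|),\qquad\forall\,(w,\lambda,e)\in\cG.
\end{equation}
This is the error bound for the system in which $\Phi(w)$ is replaced by $\rho w$.

\begin{proposition}\label{prop:prox}
Almost every $p\in P$ belongs to some $P_j$.
\end{proposition}

\begin{proof}
We may assume that $P\ne\emptyset$. Then $\psi_K(s):=\max_{\lambda\in K}\{\ip\lambda s-\psi^*(\lambda)\}$ is a finite convex function, and $\partial\psi_K(s)$ is the set of maximizers. In particular, $\partial\psi_K(s)=\partial\psi(s)\cap K$ whenever the latter set is non-empty. Define $H:=\psi_K\circ G+\frac\rho2\|\cdot\|^2$ on $U$ and $H:=+\infty$ elsewhere. This function is proper, closed and convex, because $\ip\lambda{G(\cdot)}+\frac\rho2\|\cdot\|^2$ is convex on $U$ for each $\lambda\in K$.

Let $p=\pi(\bar w,\bar\lambda)$ be as in the definition of $P$, and put $D:=\partial\psi(G(\bar w))\cap K$. Since $\psi_K$ is finite and $\bar w\in{\rm int}\,U$, the chain rule gives $\partial H(\bar w)=G'(\bar w)^*D+\rho\bar w$. This set contains $p$. By Lemma \ref{lem:larman}, for almost every $p\in P$,
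\begin{equation}\label{ri}
a:=p-\rho\bar w\in\ri\big(G'(\bar w)^*D\big).
\end{equation}
Fix such a $p$. Take $(w,\lambda,e)\in\cG$ and write $d:=\|w-\bar w\|$ and $t:=\|\pi(w,\lambda)-p\|+\|e\|$. The constants $c_1,c_2,c_3$ below do not depend on $(w,\lambda,e)$.

We first move $\lambda$ into $D$. By \eqref{calmK} there is $\mu_1\in\partial\psi(G(\bar w))$ with $\|\mu_1-\lambda\|\le\varepsilon:=\kappa_0(Ld+t)$. Choose $r>0$ such that $K$ contains the ball of radius $r$ around $\bar\lambda$, and let $\mu:=(r\mu_1+\varepsilon\bar\lambda)/(r+\varepsilon)\in\partial\psi(G(\bar w))$. The point $\mu$ is also a convex combination of $\lambda$ and a point of that ball. Hence $\mu\in D$, and $\|\mu-\lambda\|\le(1+2m/r)\varepsilon$. The vector $\zeta:=G'(\bar w)^*\mu-a$ therefore satisfies
\[
\|\zeta\|\le L\|\mu-\lambda\|+mLd+\rho d+t\le c_1(d+t).
\]

Next we move $\mu$ into $M(p)$. If $\zeta=0$, let $\hat\mu:=\mu$. Otherwise, by \eqref{ri}, there is $\mu_2\in D$ with $G'(\bar w)^*\mu_2=a-\gamma\zeta/\|\zeta\|$, where $\gamma>0$ depends only on $p$. In this case let $\hat\mu:=(\gamma\mu+\|\zeta\|\mu_2)/(\gamma+\|\zeta\|)$. In both cases $\hat\mu\in D$, $G'(\bar w)^*\hat\mu=a$ and $\|\hat\mu-\mu\|\le2m\|\zeta\|/\gamma$. Thus
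\[
\hat\mu\in M(p),\qquad\|\lambda-\hat\mu\|\le c_2(d+t).
\]
Applying \eqref{strong} to $(w,\lambda,e)$ and $(\bar w,\hat\mu,0)$ gives $d^2\le td+c_2(d+t)t$, so $d\le c_3t$. Hence \eqref{proxeb} holds for large $j$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. There is a null set $N\subset\cW$ such that, for every $v\notin N$, the error bound \eqref{eb} holds at every $(\bar w,\bar\lambda)\in\Gamma(v,0)$ such that $\partial\psi$ is calm at $G(\bar w)$ for $\bar\lambda$.
\end{theorem}

\begin{proof}
For given balls $U$ and $K$, extend $V$ to a Lipschitz map on $\cW$. Call $p\in P$ \emph{regular} if $V$ has an invertible derivative at $p$ and, for some $j$,
\begin{equation}\label{dens}
p\in P_j\quad\mbox{and}\quad\dist(q,P_j)=o(\|q-p\|)\ \mbox{ as }q\to p.
\end{equation}
By Proposition \ref{prop:prox} and Lemma \ref{lem:null}(i), almost every $p\in P$ satisfies \eqref{dens} for some $j$. By Lemma \ref{lem:null}(ii), $V$ maps the non-regular points of $P$ onto a null set. Let $N$ be the union of these null sets over all pairs of balls with rational centers and radii.

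Let $v\notin N$ and let $(\bar w,\bar\lambda)$ be as in the theorem. Choose rational balls with $\bar w\in{\rm int}\,U$ and $\bar\lambda\in{\rm int}\,K$, taking $K$ so small that \eqref{calmK} holds. Then $p:=\pi(\bar w,\bar\lambda)\in P$, $\omega(p)=\bar w$ and $V(p)=v$. Since $v\notin N$, the point $p$ is regular. Take $j$ as in \eqref{dens} and $\beta>0$ such that
\begin{equation}\label{inv}
\|V(p')-v\|\ge\beta\|p'-p\|\quad\mbox{for all $p'$ near $p$}.
\end{equation}
Put $\ell:=(\rho+L)j$ and $\varepsilon:=\beta/(2(1+\ell+\beta))$.

Suppose that $(w,\lambda)\in\Gamma(v',e)$ is close to $(\bar w,\bar\lambda)$. Then $(w,\lambda,e)\in\cG$, and $q:=\pi(w,\lambda)$ is close to $p$. Let $t:=\|q-p\|$. By \eqref{dens} there is $p'\in P_j$ with $\|p'-q\|\le\varepsilon t$. We apply \eqref{proxeb} at $p'$ and obtain
\[
\|w-\omega(p')\|\le j(\varepsilon t+\|e\|).
\]
Since $v'=q-\rho w+\Phi(w)$, it follows that
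\[
\|V(p')-v'\|\le\|p'-q\|+(\rho+L)\|w-\omega(p')\|\le(1+\ell)\varepsilon t+\ell\|e\|.
\]
Together with \eqref{inv} this gives
\[
\beta(1-\varepsilon)t\le\|V(p')-v\|\le\|v'-v\|+(1+\ell)\varepsilon t+\ell\|e\|.
\]
By the choice of $\varepsilon$, $t\le(2/\beta)(\|v'-v\|+\ell\|e\|)$. Finally, \eqref{proxeb} at $p$ yields
\[
\|w-\bar w\|+\dist(\lambda,\Lambda_v(\bar w))\le j(t+\|e\|),
\]
and \eqref{eb} follows.
\end{proof}

\begin{corollary}\label{cor:iff}
For a proper closed convex function $\psi$, the following are equivalent:
\begin{description}
\item[(i)] $\partial\psi$ is calm.
\item[(ii)] For all $\cW$, $\Phi$ and $G$ as in Assumption \ref{ass}, and for almost every $v$, the error bound holds at every point of $\Gamma(v,0)$.
\end{description}
If these hold and $\psi$, $\Phi$, $G$ are semi-algebraic, then the exceptional costs lie in the zero set of a non-zero polynomial.
\end{corollary}

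\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Conversely, take $\cW=\mathbb R$, $\Phi(w)=w$ and $G\equiv\bar s$. Then $\Gamma(v,e)=\{v\}\times\partial\psi(\bar s+e)$, and \eqref{eb} for any one $v$ gives \eqref{calm}. For semi-algebraic data the set of exceptional costs is semi-algebraic by the Tarski--Seidenberg theorem. A null semi-algebraic set lies in an algebraic hypersurface.
\end{proof}

The next example, similar to those discussed in \cite{CST}, shows that exceptional costs exist. It also shows that the generic properties listed in group (iii) of the introduction are not enough.

\begin{example}\label{ex:null}
Minimize $w_2$ subject to $\left(\begin{smallmatrix}1&w_1\\w_1&w_2\end{smallmatrix}\right)\succeq0$ and $w_2\ge0$. The Slater condition holds, and the solution $\bar w=0$ has quadratic growth. The multipliers are $-(\Diag(0,\alpha),1-\alpha)$ with $\alpha\in[0,1]$, and they are strictly complementary for $0<\alpha<1$. However, with $e=(\Diag(0,t^2),0)$, the point $w=(t,0)$ and the multiplier $\alpha=0$ solve the perturbed system. So \eqref{eb} fails at $\alpha=0$.
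\end{example}

\subsection{Applications to the linear rate convergence of the sPADMM}

We say that problem \eqref{prob} is \emph{well behaved} if either $\Omega=\emptyset$, or for each bounded set there is $\eta>0$ such that
\begin{equation}\label{Reb}
\dist(u,\Omega)\le\eta\|R(u)\|\quad\mbox{for all $u$ in this set}.
\end{equation}

\begin{theorem}\label{thm:conv}
Fix $\vartheta,\varphi,g,h,\cA,\cB$.
\begin{description}
\item[(i)] If $\partial\vartheta$ and $\partial\varphi$ are calm, then \eqref{prob} is well behaved for every $c$ and almost every $v$. If in addition $\cB$ is surjective, this holds for every $c$, every $v_z$ and almost every $v_y$.
\item[(ii)] If $\partial\vartheta_g^*$ and $\partial\varphi_h^*$ are calm, then \eqref{prob} is well behaved for every $v$ and almost every $c$.
\end{description}
\end{theorem}

\begin{proof}
Since $R$ is continuous and vanishes only on $\Omega$, it suffices to prove \eqref{Reb} near each $\bar u\in\Omega$. Write $w=(y,z)$, $\theta(w)=\vartheta(y)+\varphi(z)$, $f(w)=g(y)+h(z)$ and $\cE x=(\cA x,\cB x)$. For $u=(w,x)$ near $\bar u$, write $R(u)=(r,e)$ with $e=c-\cE^*w$. By the definition of the proximal mapping,
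\begin{equation}\label{xi}
\xi:=v+r-\nabla f(w)-\cE x\in\partial\theta(w-r).
\end{equation}

For (i), take $\Phi=\nabla f$, $G(w)=(w,\cE^*w-c)$ and $\psi(s_1,s_2)=\theta(s_1)+\delta_{\{0\}}(s_2)$. Then $\partial\psi$ is calm, and \eqref{xi} says that $(w,(\xi,x))\in\Gamma(v+r,(-r,e))$. This point depends continuously on $u$, and the points of $\Gamma(v,0)$ correspond to those of $\Omega$. So \eqref{eb} gives \eqref{Reb} near $\bar u$, and Theorem \ref{thm:main} applies.

Replacing $v$ by $v+\cE x'$ only translates the multiplier by $x'$. Hence the set of exceptional costs is invariant under the range of $\cE$. If $\cB$ is surjective, this set is the preimage of its section at any given $v_z$ under an affine surjection $\cY\times\cZ\to\cY$. Each such section is therefore null.

For (ii), exchange the roles of $w$ and $x$. Take $\Phi=0$, $G(x)=v-\cE x$ and $\psi=(\theta+f)^*$, so that the cost is $-c$ and the multiplier is $w$. Again $\partial\psi$ is calm. With $w':=w-r$, \eqref{xi} says that
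\[
(x,w')\in\Gamma\big(-c+e+\cE^*r,\ r+\nabla f(w')-\nabla f(w)\big).
\]
Both perturbations are $O(\|R(u)\|)$, and we conclude as before.
\end{proof}

Let $\Sigma_1$ and $\Sigma_2$ be self-adjoint positive semi-definite operators, possibly zero, such that $\partial\vartheta_g-\Sigma_1$ and $\partial\varphi_h-\Sigma_2$ are monotone. The standard conditions on the parameters of the sPADMM are
\begin{equation}\label{par}
\tau\in\big(0,(1+\sqrt5)/2\big),\qquad\Sigma_1+\cS+\sigma\cA\cA^*\succ0,\qquad\Sigma_2+\cT+\sigma\cB\cB^*\succ0.
\end{equation}
Suppose that \eqref{par} holds and $\Omega\ne\emptyset$. Then the iterates $u^k$ are well defined and converge to a point of $\Omega$ \cite[Appendix B]{FPST}. By \cite{HSZ}, there is an operator $\cM\succ0$ such that
\[
\Delta_k:=\dist^2_\cM(u^k,\Omega)+\|z^k-z^{k-1}\|^2_\cT
\]
satisfies $\|u^{k+1}-u^k\|^2=O(\Delta_k)$. Moreover, if \eqref{Reb} holds near each point of $\Omega$, there is $\varsigma<1$ with $\Delta_{k+1}\le\varsigma\Delta_k$ for all $k\ge1$. Combining these results with Theorem \ref{thm:conv} gives the following.

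\begin{theorem}\label{thm:rate}
In either case of Theorem \ref{thm:conv}, let the data lie outside the exceptional null set and let $\Omega\ne\emptyset$. Then, for all parameters satisfying \eqref{par} and every starting point, there is $\varsigma<1$ such that
\[
\Delta_{k+1}\le\varsigma\Delta_k,\qquad\forall\,k\ge1,
\]
and $\{u^k\}$ converges R-linearly to a KKT point.
\end{theorem}

For example, case (ii) applies to the minimization of $\|X\|_*$ subject to $AX=b$, and of $\|X\|_*+\frac12\|AX-b\|^2$, both written with the constraint $AX-z=b$. The linear rate holds for every surjective measurement operator $A$ and almost every observation $b$. On the other hand, convexity alone does not suffice, even for semi-algebraic problems.

\begin{example}
Minimize $\frac23|y|^{3/2}+\frac12z^2-v_yy-v_zz$ subject to $y=0$, using $\tau=1$ and $\cS=\cT=0$. The multiplier error $\mu_k:=v_y-x^k$ satisfies $\mu_{k+1}+\sigma\mu_{k+1}|\mu_{k+1}|=\mu_k$. If $\mu_0\ne0$, then $1/|\mu_{k+1}|-1/|\mu_k|\to\sigma$. So $|\mu_k|\sim1/(\sigma k)$ for \emph{every} cost. Here $\partial\vartheta$ is not calm at $0$.
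\end{example}

\section{Second order growth for non-convex problems}\label{sec:nonconvex}

We return to problem \eqref{comp} with $\Phi=\nabla f$. Its augmented Lagrangian is
\[
L_\sigma(w;\lambda):=\min_e\ \big\{f(w)-\ip vw+\psi(G(w)+e)-\ip\lambda e+\tfrac\sigma2\|e\|^2\big\}.
\]
The minimizer $e=e(w,\lambda)$ is unique and continuous, and it vanishes at KKT points. With $\lambda^+:=\lambda-\sigma e$, the usual properties of the Moreau envelope give
\begin{equation}\label{al}
(w,\lambda^+)\in\Gamma\big(v+\nabla_wL_\sigma(w;\lambda),\,e\big).
\end{equation}

For nonlinear SDP with $C^2$ data, quadratic growth of $L_\sigma(\cdot\,;\bar\lambda)$ for large $\sigma$ is equivalent to the second order sufficient condition at $\bar\lambda$ \cite{MMS}. Without a constraint qualification, a local minimizer need not satisfy even the second order necessary condition. The next theorem shows that this does not happen for a generic cost. The proof of its part (ii) follows the pattern of Fern\'andez and Solodov \cite{FS}.

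\begin{theorem}\label{thm:alm}
Let Assumption \ref{ass} hold with $\Phi=\nabla f$, and let $\partial\psi$ be calm. For almost every $v$, every local minimizer $\bar w$ of $F_v$ and every $\bar\lambda\in\Lambda_v(\bar w)$, there is $\kappa\ge1$ such that for each sufficiently large $\sigma$ the following hold with some $\delta>0$.
\begin{description}
\item[(i)] $L_\sigma(w;\bar\lambda)\ge F_v(\bar w)+\|w-\bar w\|^2/(32\kappa)$ whenever $\|w-\bar w\|\le\delta$.
\item[(ii)] If $\lambda^0$ is close enough to $\bar\lambda$, then the iteration
\[
w^{k+1}\in\arg\min_{\|w-\bar w\|\le\delta}L_\sigma(w;\lambda^k),\qquad\lambda^{k+1}=\lambda^k-\sigma e(w^{k+1},\lambda^k)
\]
converges to a KKT point, and
\[
\|w^{k+1}-\bar w\|+\dist(\lambda^{k+1},\Lambda_v(\bar w))\le\frac{2\kappa}\sigma\dist(\lambda^k,\Lambda_v(\bar w)).
\]
\end{description}
\end{theorem}

\begin{proof}
Replace $G$ by $(f,G)$, $\psi$ by $(s_0,s)\mapsto s_0+\psi(s)$ and $\lambda$ by $(1,\lambda)$. This changes neither $F_v$ nor $L_\sigma$, so we may assume that $f=0$. Let $v\notin N$, and take $U,K,p,j,\kappa$ from the proof of Theorem \ref{thm:main}. Write $\xi:=w-\bar w$ and $\Theta(w):=L_\sigma(w;\bar\lambda)-F_v(\bar w)$.

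We first bound $\Theta$ from below. By \eqref{dens} there is $p'\in P_j$ with $p'=p+\rho\xi+o(\|\xi\|)$. Let $w':=\omega(p')$. Then
\[
\|w'-\bar w\|=O(\|\xi\|),\qquad V(p')-v=\rho(w-w')+o(\|\xi\|).
\]
Applying \eqref{proxeb} at $p'$ to $(\bar w,\bar\lambda,0)$ gives $\lambda'\in M(p')$ with $\|\lambda'-\bar\lambda\|\le j\|p'-p\|$. Since $\lambda'\in\partial\psi(G(w'))$ and $G'(w')^*\lambda'=V(p')$, for every $e$ we have
\[
\psi(G(w)+e)-\ip vw\ge F_v(w')+\ip{V(p')-v}{w-w'}-\tfrac\rho2\|w-w'\|^2+\ip{\lambda'}e.
\]
Add $-\ip{\bar\lambda}e+\frac\sigma2\|e\|^2$, minimize over $e$ and use $F_v(w')\ge F_v(\bar w)$. For small $\xi$ this yields
\begin{equation}\label{low}
\Theta(w)\ge-\frac{\|\lambda'-\bar\lambda\|^2}{2\sigma}-o(\|\xi\|^2)\ge-\frac{j^2\rho^2}\sigma\|\xi\|^2.
\end{equation}

Next we bound $\nabla\Theta$ from below. Let $e=e(w,\bar\lambda)$. For small $\xi$, \eqref{al}, \eqref{eb} and \eqref{hypo} give
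\[
\|\xi\|\le\kappa(\|\nabla\Theta(w)\|+\|e\|),\qquad\sigma\|e\|^2\le\|\nabla\Theta(w)\|\,\|\xi\|+\rho\|\xi\|^2.
\]
If $\sigma>4\kappa^2(1+\rho)$, these two inequalities imply $\|\nabla\Theta(w)\|\ge\|\xi\|/(2\kappa)$.

Now fix $w\neq\bar w$ close to $\bar w$, and let $\hat w$ minimize $\Theta+\frac{\|\xi\|}{8\kappa}\|\cdot-w\|$ over the closed ball of radius $\|\xi\|/2$ around $w$. On this ball $\|\nabla\Theta\|\ge\|\xi\|/(4\kappa)$, so $\hat w$ lies on its boundary. By \eqref{low},
\[
\Theta(w)\ge\Theta(\hat w)+\frac{\|\xi\|^2}{16\kappa}\ge\Big(\frac1{16\kappa}-\frac{9j^2\rho^2}{4\sigma}\Big)\|\xi\|^2.
\]
This proves (i).

For (ii), let $d_k:=\dist(\lambda^k,\Lambda_v(\bar w))$, let $\hat\lambda$ attain this distance, and put $e:=e(w^{k+1},\lambda^k)$. By (i) and continuity, $(w^{k+1},\lambda^{k+1})\to(\bar w,\bar\lambda)$ as $\lambda^k\to\bar\lambda$. So there is $r>0$ such that, if $\|\lambda^k-\bar\lambda\|\le r$, then $w^{k+1}$ is an interior minimizer, $\hat\lambda\in K$, and $(w^{k+1},\lambda^{k+1})\in\Gamma(v,e)\cap O\cap(U\times K)$. Then \eqref{eb} and \eqref{hypo} give
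\[
\|w^{k+1}-\bar w\|+d_{k+1}\le\kappa\|e\|,\qquad0\le\rho\kappa^2\|e\|^2+\ip{\lambda^k-\hat\lambda}e-\sigma\|e\|^2.
\]
As $\sigma\ge2\rho\kappa^2$, we get $\|\lambda^{k+1}-\lambda^k\|=\sigma\|e\|\le2d_k$, and the stated estimate follows. As $\sigma\ge4\kappa$, we have $d_{k+1}\le d_k/2$. If $\|\lambda^0-\bar\lambda\|\le r/5$, induction shows that all $\lambda^k$ stay within $r$ of $\bar\lambda$ and form a Cauchy sequence.
\end{proof}

\section{Convex composite quadratic semi-definite programming}\label{sec:sdp}

Let $\cQ:\bS^n\to\bS^n$ be self-adjoint and positive semi-definite, let $A:\bS^n\to\mathbb R^m$ be linear, and let $\cP\subset\bS^n$ be a non-empty polyhedron. The problem class of \cite{HSZ} is
\begin{equation}\label{qsdp}
\min\ \tfrac12\ip X{\cQ X}+\ip CX+\delta_{\bS^n_+}(X)+\delta_\cP(X')\quad{\rm s.t.}\quad AX=b,\ \ X-X'=0.
\end{equation}
Its restricted Wolfe dual, with $W\in{\rm Range}\,\cQ$, is
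\begin{equation}\label{qdual}
\min\ \delta_{\bS^n_+}(S)-\ip by+\tfrac12\ip W{\cQ W}+\delta_\cP^*(-Z)\quad{\rm s.t.}\quad S+A^*y-\cQ W+Z=C.
\end{equation}
Both are instances of \eqref{prob}. The blocks are $X$ and $X'$ in the first, and $(S,y,W)$ and $Z$ in the second. The multi-block symmetric Gauss--Seidel ADMM of \cite{LST} is the sPADMM for \eqref{qdual} with a particular choice of $\cS$. For linear SDP, the usual ADMM \cite{WGY} is applied to
\begin{equation}\label{ldual}
\min\ -\ip by+\delta_{\bS^n_+}(S)\quad{\rm s.t.}\quad A^*y+S=C.
\end{equation}

\begin{theorem}\label{thm:sdp}
\leavevmode
\begin{description}
\item[(i)] For every $(\cQ,A,b,\cP)$ there is a non-zero polynomial $\chi$ on $\bS^n$ such that \eqref{qsdp} and \eqref{qdual} are well behaved whenever $\chi(C)\ne0$.
\item[(ii)] Problem \eqref{ldual} is well behaved for every $(A,b)$ and all $C$ outside an algebraic hypersurface, and also for every $(A,C)$ and all $b$ outside an algebraic hypersurface.
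\end{description}
In each case, if a KKT point exists, the sPADMM with parameters satisfying \eqref{par} converges at a linear rate from every starting point, in the sense of Theorem \ref{thm:rate}.
\end{theorem}

\begin{proof}
In \eqref{qsdp}, the subdifferentials of $\delta_{\bS^n_+}$ and $\delta_\cP$ are calm, $\cB^*X'=(0,-X')$ is injective, and $v_y=-C$. So Theorem \ref{thm:conv}(i) applies. In \eqref{qdual} and \eqref{ldual}, $C$ is the right-hand side. The conjugate of the objective is a separable sum of $\delta_{-\bS^n_+}$ and piecewise linear-quadratic functions. So Proposition \ref{prop:calm} and Theorem \ref{thm:conv}(ii) apply.

For generic $b$, use Theorem \ref{thm:main} with
\begin{equation}\label{lform}
w=y,\quad\Phi=0,\quad G(y)=C-A^*y,\quad\psi=\delta_{\bS^n_+},\quad v=b.
\end{equation}
The error bound for \eqref{lform} at all KKT points implies that \eqref{ldual} is well behaved. Indeed, let $X$ be the multiplier in \eqref{ldual}. The components of the residual are $AX-b$, $r:=S-\Pi_{\bS^n_+}(S-X)$ and $e:=C-A^*y-S$. We have $(y,r-X)\in\Gamma(AX-Ar,-e-r)$ and $S=G(y)-e$, so \eqref{eb} gives \eqref{Reb}.

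All the exceptional sets are null and semi-algebraic, so each lies in an algebraic hypersurface.
\end{proof}

The theorem is not a consequence of generic uniqueness or of strict complementarity of all KKT points. With fixed constraints, both can fail on an open set of costs.

\begin{example}\label{ex:dnn}
Minimize $\ip CX$ over the positive semi-definite and entrywise non-negative matrices of trace one, with $n\ge2$. Suppose that the off-diagonal entries of $C$ are positive and that $\alpha_0:=\min_{i>1}(C_{ii}-C_{11})>0$. This defines an open set of costs. The solution is $\bar X=e_1e_1^T$, where $e_1$ is the first unit vector. For each $\alpha\in[0,\alpha_0]$, the triple
\[
y=C_{11},\qquad S=\alpha(I-\bar X),\qquad Z=C-C_{11}I-S
\]
is dual optimal. Thus the isolated calmness used in \cite{HSZ} fails. At $\alpha=0$, the strict complementarity used in \cite{KJY,DLY} fails as well.
\end{example}

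Costs that are confined to a subspace are not covered by Theorem \ref{thm:sdp}(i). For the max-cut relaxation, a symmetry removes this restriction.

\begin{corollary}
Fix any graph on $n$ vertices, and let $\mathbb G\subset\bS^n$ be the space of matrices supported on its edges. For all $C\in\mathbb G$ outside an algebraic hypersurface of $\mathbb G$, the ADMM applied to the dual \eqref{ldual} of
\[
\min\{\ip CX:\ \diag X=\mathbf1,\ X\succeq0\}
\]
converges at a linear rate, for every $\sigma>0$, every $\tau\in(0,(1+\sqrt5)/2)$ and every starting point.
\end{corollary}

\begin{proof}
Both problems are strictly feasible, so a KKT point exists. Condition \eqref{par} holds with $\cS=\cT=0$. Call $(C,b)$ \emph{good} if, with $A=\diag$, the error bound for \eqref{lform} holds at all KKT points. For $b>0$ let $D_b:=\Diag(b)^{1/2}$. The linear isomorphism
\[
(y,\lambda,v',e)\mapsto(D_b^2y,\ D_b^{-1}\lambda D_b^{-1},\ D_b^{-2}v',\ D_beD_b)
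\]
maps the graph of $\Gamma$ for $C$ onto the graph of $\Gamma$ for $D_bCD_b$. Hence $(C,b)$ is good if and only if $(D_bCD_b,\mathbf1)$ is good.

Let $\mathbb B$ be the semi-algebraic set of all $C\in\mathbb G$ such that $(C,\mathbf1)$ is not good. By Theorem \ref{thm:main}, for each $C\in\mathbb G$ we have $D_bCD_b\notin\mathbb B$ for almost every $b>0$. By Fubini's theorem, $\{C\in\mathbb G:D_bCD_b\in\mathbb B\}$ is null in $\mathbb G$ for some $b>0$. Since $C\mapsto D_bCD_b$ is a linear automorphism of $\mathbb G$, the set $\mathbb B$ is null and so lies in a hypersurface. For $C\notin\mathbb B$, conclude as in Theorem \ref{thm:sdp}.
\end{proof}

\section{Conclusions}\label{sec:end}

Robinson's theorem gives the KKT error bound for all polyhedral constraints and all costs. We have shown that calmness of the subdifferential is exactly the property that gives it for all constraints and almost all costs. In particular, the hypothesis of the linear rate theorem in \cite{HSZ} is satisfied by almost every solvable member of any family of quadratic semi-definite programs in which only the linear cost varies, provided that the solvable costs have positive measure.

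The results have three limitations. They do not assert that a KKT point exists; this requires a separate argument, such as the Slater condition and attainment of the minimum. They give no numerical bound on the modulus in \eqref{eb}, and hence none on the rate. Finally, costs restricted to a subspace, as in higher order moment relaxations of a low degree polynomial, are covered only when a symmetry is available. It would be useful to identify the subspaces of costs for which Theorem \ref{thm:main} remains true.

\end{document}
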